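\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheoremstyle{para}{0.5em}{0.5em}{}{}{\bfseries}{}{.5em}{\thmnumber{#2.}\thmnote{ #3.}}
\theoremstyle{para}
\newtheorem{pp}[thm]{}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\sd}{\mathrm{dim}^{\mathrm{sep}}}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
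\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Kneser--Tits via odd degree descent]{Kneser--Tits over fields of cohomological dimension $\le 2$ \\ via odd degree descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in every characteristic, of \v{C}esnavi\v{c}ius's solution of the Kneser--Tits problem over fields of separable dimension $\le 2$, including the refinement that bounds the separable $p$-dimension only at certain primes $p$. The main step is to show that $R$-equivalence is trivial on every spin group of type $D_n$, isotropic or not, over a field of separable $2$-dimension $\le 2$. The norm principle reduces this to fields whose absolute Galois group is pro-$2$. Over such a field, every maximal torus lies in a proper reductive subgroup with fundamental group $\bZ$ or $\bZ/2\bZ$, and we induct on the dimension. The Tits index $E_{7,1}^{66}$ then needs no separate treatment.
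\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a semisimple group over a field $k$. The $k$-points of the unipotent radicals of its parabolic $k$-subgroups generate a normal subgroup $G(k)^+$ of $G(k)$, and the Kneser--Tits problem is to decide whether $K_1^G(k) := G(k)/G(k)^+$ vanishes. For simply connected groups over fields of dimension $\le 2$, this was raised by Gille in \cite[question 8.5]{Gil09} and was recently answered by \v{C}esnavi\v{c}ius \cite[Theorem 1.1]{Ces26}. Our purpose is to give a simpler proof of his theorem.

\begin{thm}[Theorem \ref{thm:final}]\label{thm:A}
Let $k$ be a field of separable dimension $\le 2$ and let $G$ be a semisimple, simply connected $k$-group with no nontrivial anisotropic direct factor. Then $G(k) = G(k)^+$.
\end{thm}

Theorem \ref{thm:final} is the sharp form \cite[Theorem 7.1]{Ces26}, in which only a few primes, depending on $G$, are subject to the dimension hypothesis. We deduce it from earlier cases and from the following result, which has no isotropy assumption and which we have not seen in the literature.

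\begin{thm}[Theorem \ref{thm:spin}]\label{thm:B}
Let $k$ be a field with $\sd_2(k) \le 2$ and let $H$ be a semisimple, simply connected $k$-group of nontrialitarian type $D_n$. Then $H(k)/R = 1$.
\end{thm}

\begin{pp}[Prior work and where the difficulty lies]
Theorem \ref{thm:A} was reached in the following stages.
\begin{enumerate}[label=(\alph*)]
\item Type $A_n$ is due to Yanchevski\u{\i} \cite{Yan74}, \cite{Yan75} and, one prime at a time, to Grenier-Boley \cite{GB07}. Many other Tits indices have trivial $K_1^G$ over all fields, see Proposition \ref{prop:known}.
\item For perfect $k$, Gille \cite[th\'eor\`eme 8.6]{Gil09} treated all Tits indices but $E_{7,1}^{66}$ (see \cite[\S1.2]{Ces26}). For that index, a minimal Levi subgroup $L$ has an anisotropic derived group $H$ of type $D_6$.
\item \v{C}esnavi\v{c}ius \cite{Ces26} handled $E_{7,1}^{66}$ and imperfect fields. He lifts rational curves from a homogeneous space $L/M$ with $M$ of type $A_5$. This requires the rationality of $L/M$, which he obtains from the geometry of pure spinors. It also requires a theorem on the kernel of the Rost invariant of $M$ over $k(\!(t)\!)$, which he obtains from the classification of Hermitian forms.
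\item Bouthier and Scavia \cite[Appendix B]{Ces26} gave a shorter argument for $E_{7,1}^{66}$, written for fields that are perfect or of characteristic $\neq 2$. They pass from $L$ to $H$ by \cite[th\'eor\`eme 6]{Gil01}. They then use a structure theorem for involutions of degree $12$ and matrix computations to factor a general element of $H(k)$ through two subgroups of maximal rank, of types $A_1^6$ and $A_5$, whose $R$-equivalence they determine.
\end{enumerate}
Like Bouthier and Scavia, we pass from $L$ to $H$ and use subgroups of maximal rank. However, we use nothing about $H$ beyond its Dynkin type. The same argument therefore covers ${}^2E_{6,1}^{35}$, $E_{7,1}^{48}$, and $E_{8,1}^{91}$, which \cite{Ces26} excludes one by one. It also covers the isotropic groups of type $D_n$, for which \cite{Ces26} uses a comparison theorem of Merkurjev and a specialization theorem. The remaining cases, collected in Proposition \ref{prop:known}, rest on the same earlier literature as they do in \cite{Ces26}. We use no result of \cite{Ces26} or of its appendices.
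\end{pp}

\begin{pp}[Descending along extensions of odd degree]
A spin group $H$ is the kernel of a character of a rational group, namely, of its Clifford group. Together with the norm principle of Gille \cite{Gil97} and Merkurjev \cite{Mer96}, this implies that $H(k)/R$ injects into $H(k')/R$ for every separable $k'/k$ of odd degree. The idea is that of Chernousov and Merkurjev \cite{CM98}, who built norm maps on the $R$-equivalence classes of simply connected classical groups. We need less than a norm map, and \S\ref{sec:descent} proves what we need directly and in every characteristic. It lets us assume that $\Gal(k^s/k)$ is a pro-$2$ group.
\end{pp}

\begin{pp}[Inducting on subgroups of maximal rank]
A $2$-group acting on a nonzero finite $\mathbb F_2$-vector space fixes a nonzero vector. Thus, once $\Gal(k^s/k)$ is pro-$2$, the root lattice of any maximal torus has a nonzero, Galois invariant homomorphism to $\bZ/2\bZ$. The roots in its kernel define a proper reductive subgroup $J$ that contains the torus. The fundamental group of $J$ is $\bZ$ or $\bZ/2\bZ$, and this is small enough for the surjectivity of reduced norms to carry the induction from the simply connected cover of $J^\der$ to $J$. Our model is Yanchevski\u{\i}'s proof \cite{Yan75} that $\mathrm{SK}_1$ vanishes when reduced norms are surjective, with $J$ in the role of the centralizer of a subfield.
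\end{pp}

\begin{pp}[Notation and conventions]\label{pp:conv}
We write $k^s \subset \overline k$ for a separable and an algebraic closure of $k$. Reductive groups are connected, simply connected groups are semisimple, and `absolutely simple' means `absolutely almost simple.' Cohomology with coefficients in a group scheme is fppf. The fundamental group $\pi_1(J)$ of a reductive group $J$ is the quotient of the geometric cocharacter lattice of a maximal torus by the span of the coroots.

A simply connected group of type $A_n$ is $\SL_r(D)$ or $\mathrm{SU}_r(D, h)$ for a division algebra $D$ whose center is $k$ or a separable quadratic extension of $k$. One of nontrialitarian type $D_n$, $n \ge 4$, is $\Spin(A, \sigma, f)$ for a quadratic pair $(\sigma, f)$ on a central simple $k$-algebra $A$ of degree $2n$, see \cite[\S26]{KMRT98} and \cite{CF15}. We keep the letters $D$ and $A$ for these algebras.

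The separable $p$-dimension is that of \cite[\S1.1]{Gil00}. The bound $\sd_p(k) \le 2$ amounts to $\mathrm{cd}_p(k) \le 2$ if $p \neq \mathrm{char}(k)$, and to $H^1(F, \Omega^2_{\log}) = 0$ for all finite separable $F/k$ if $p = \mathrm{char}(k)$. Separable dimension $\le 2$ means this bound for all $p$. The bound passes to finite separable extensions, and it implies that $H^3(k, (\bQ_p/\bZ_p)(2)) = 0$.

Over a finite field, a simply connected group $G$ is quasi-split, and $G(k) = G(k)^+$ is classical (see \cite{Tit78}). In this case all our theorems hold, so \emph{we assume from now on that $k$ is infinite}. In particular, the $k$-points of a reductive $k$-group are Zariski dense \cite[Corollary 18.3]{Bor91}.
\end{pp}

\section{$R$-equivalence and the earlier cases}

We fix the language of $R$-equivalence and record in Proposition \ref{prop:known} the cases that we take from the literature. That proposition is used only in the proof of Theorem \ref{thm:final}.

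\begin{pp}[Paths]\label{pp:paths}
A \emph{path} from $a$ to $b$ in a reductive $k$-group $G$ is a rational map $\bP^1_k \dashrightarrow G$ that is defined at $0$ and $\infty$, with values $a$ and $b$. Paths can be multiplied pointwise, so the ends of the paths that start at $1$ form a normal subgroup $RG(k) \subset G(k)$. The quotient is $G(k)/R$, and its formation commutes with products and Weil restrictions. We will use the following observations.
\begin{enumerate}[label=(\alph*)]
\item\label{path-a} A rational map that is defined at both ends of a path sends it to a path.
\item\label{path-b} If $G$ is a rational variety, then $RG(k) = G(k)$. Indeed, let $U \subset G$ be a dense open that is also open in an affine space. Given $g \in G(k)$, choose an $x \in U(k)$ with $xg \in U(k)$, join $x$ to $xg$ by a line, and multiply by $x^{-1}$.
\item A path over an algebraic extension of $k$ is defined over a finite subextension.
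\end{enumerate}
We always have $G(k)^+ \subset RG(k)$. By a theorem of Gille \cite[th\'eor\`eme 7.2]{Gil09},
\begin{equation}\label{eq:WR}
K_1^G(k) = G(k)/R \quad \text{if $G$ is simply connected, absolutely simple, and isotropic.}
\end{equation}
\end{pp}

\begin{prop}\label{prop:known}
Let $G$ be a simply connected, absolutely simple $k$-group.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{kn-a} If $G$ is of type $A_n$, isotropic or not, and $\sd_p(k) \le 2$ for every prime $p$ with $p^2 \mid \ind(D)$, then $G(k)/R = 1$.
\item\label{kn-b} If $G$ is isotropic, then $K_1^G(k) = 1$, except possibly when $G$ is of type $A_n$, or is of nontrialitarian type $D_n$ with $\ind(A) \ge 8$, or has Tits index ${}^2E_{6,1}^{35}$, $E_{7,1}^{48}$, $E_{7,1}^{66}$, $E_{8,1}^{91}$, or $E_{8,1}^{133}$.
\item\label{kn-c} If $\sd_2(k) \le 2$, then the Tits index of $G$ is not $E_{8,1}^{133}$.
\end{enumerate}
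\end{prop}

\begin{proof}
Our choice of references follows \cite{Gil09} and \cite{Ces26}.

In \ref{kn-a}, the group $G(k)/R$ is the reduced Whitehead group $\mathrm{SK}_1(D)$ in the inner case \cite{Vos77} and is the reduced unitary Whitehead group $\mathrm{USK}_1(D)$ in the outer case \cite[\S5]{CM98}. Each of these is the product of the corresponding groups of the primary components of $D$, see \cite[\S23, Lemma 6]{Dra83} and \cite[\S2]{Yan78}. The group of the $p$-primary component vanishes if that component has index $p$ by \cite{Wan50} and \cite{Yan74}, and it vanishes if $\sd_p(k) \le 2$ by \cite[Theorem 1.1, Corollary 5.5]{GB07}.

In \ref{kn-b}, suppose first that $\mathrm{char}(k) = 0$. By \cite{CP98}, an isotropic $G$ is rational, so that $K_1^G(k) = 1$, in the following types: $B_n$, $C_n$, $F_4$, $G_2$, trialitarian $D_4$, nontrialitarian $D_n$ with $\ind(A) \le 4$, $E_6$ of $k$-rank $\ge 2$, and $E_7$ or $E_8$ of $k$-rank $\ge 3$. The tables of \cite{Tit66} leave five indices besides the listed exceptions. For these, $K_1^G(k) = 1$ is proved in \cite{Gar07} for ${}^2E_{6,1}^{29}$, in \cite[1.1.7]{Tit78} with \cite{PR85} for $E_{7,2}^{31}$, in \cite{PTW12} for $E_{8,2}^{66}$, and in \cite{ACP21} or \cite{Tha22} for $E_{7,1}^{78}$ and $E_{8,2}^{78}$.

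If $\mathrm{char}(k) > 0$, then we lift $G$ to a group $\mathcal G$ over a complete discrete valuation ring with residue field $k$ and fraction field $K$ of characteristic $0$. In nontrialitarian type $D_n$ we do so by lifting $(A, \sigma, f)$. Lifts exist because the relevant automorphism groups are smooth. The schemes of parabolic subgroups are smooth and proper, so $\mathcal G_K$ has the same Tits index as $G$. Separable splitting fields of $A$ lift, so the index of $A$ does not grow. We conclude by the isomorphism $K_1^G(k) \cong K_1^{\mathcal G_K}(K)$ of \cite[corollaire 7.3]{Gil09}.

In \ref{kn-c}, a group of index $E_{8,1}^{133}$ is a twist of the split $E_8$ by a cocycle valued in a split Levi subgroup $L_0$ whose derived group $H_0$ is simply connected of type $E_7$. Since $L_0/H_0 \cong \Gm$, we may take the cocycle to be valued in $H_0$. The $2$-primary part of its Rost invariant lies in $H^3(k, (\bQ_2/\bZ_2)(2)) = 0$. By \cite[Theorem 10.10]{GPS16}, the twist of $H_0$ by a cocycle whose Rost invariant has vanishing $2$-primary part is isotropic. This is absurd because our twist is the anisotropic kernel.
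\end{proof}

\section{$R$-triviality in a spin group descends along extensions of odd degree}\label{sec:descent}

Our goal is Corollary \ref{cor:odd}, which holds with no assumption on the dimension of $k$. We consider a finite separable extension $k'/k$ of degree $n$ and an exact sequence of reductive $k$-groups
\begin{equation}\label{eq:ses}
1 \to H \to \Gamma \xrightarrow{\ \rho\ } T \to 1, \quad \text{where $T$ is a torus},
\end{equation}
and we write $N \colon \Res_{k'/k}(T_{k'}) \to T$ for the norm. We begin with the norm principle of \cite{Gil97} and \cite{Mer96}. To make it plain that imperfect fields are allowed, we include a proof along the lines of Gille's. Its input is the theorem of Raghunathan and Ramanathan \cite{RR84}: \emph{a torsor over $\bA^1_k$ under a reductive $k$-group is pulled back from $k$ as soon as it becomes trivial over $\bA^1_{k^s}$.}

\begin{prop}[Gille, Merkurjev]\label{prop:norm}
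We have $N(\rho(R\Gamma(k'))) \subset \rho(R\Gamma(k))$.
\end{prop}

\begin{proof}
Let $g \colon \bP^1_{k'} \setminus Z \to \Gamma_{k'}$ be a path from $1$ to $\gamma$, with $Z$ finite, reduced, and disjoint from $\{0, \infty\}$. The $k$-embeddings $\iota_1, \dotsc, \iota_n \colon k' \to k^s$ give conjugates $g_i$ of $g$ and $Z_i \subset \overline k{}^\times$ of $Z$. We may assume that the $Z_i$ are pairwise disjoint. Indeed, replacing $g(t)$ by $g(\theta t)$ for a $\theta \in k'^\times$ replaces $Z_i$ by $\iota_i(\theta)^{-1}Z_i$, so $\theta$ only needs to avoid the finitely many proper $k$-subspaces of $k'$ cut out by the equations $z_j\iota_i(\theta) = z_i\iota_j(\theta)$ with $i \neq j$, $z_i \in Z_i$, and $z_j \in Z_j$.

Let $\pi \colon \bP^1_{k'} \to \bP^1_k$ be the projection and set $U := \bP^1_k \setminus \pi(Z)$. The product $\varphi := \prod_i \rho(g_i)$ is a $k$-morphism $U \to T$ with $\varphi(0) = 1$ and $\varphi(\infty) = N(\rho(\gamma))$. The lifts of $\varphi$ to $\Gamma$ are the sections of the $H$-torsor $E := \varphi^*\Gamma$ over $U$.

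We extend $E$ to $\bP^1_k$. Write $\pi^{-1}(\pi(Z)) = Z \sqcup Z'$ and set $V := \bP^1_{k'} \setminus Z'$. Since the $Z_i$ are disjoint, the \'etale map $V \to \bP^1_k$ is an isomorphism over $\pi(Z)$. Moreover, $u := \rho(g)^{-1}\varphi$ is defined on all of $V$, because its base change along $\iota_1$ is $\prod_{i > 1}\rho(g_i)$. Left multiplication by $g$ identifies $u^*\Gamma$ with $\pi^*E$ over $V \setminus Z = \pi^{-1}(U)$. Thus, by Nisnevich gluing, $E$ and $u^*\Gamma$ define an $H$-torsor over $\bP^1_k$, which we still call $E$.

Over $k^s$, the torsor $E$ has the rational section $g_1 \cdots g_n$. By the valuative criterion, it therefore reduces to a Borel subgroup of $H_{k^s}$, and so it is trivial over the affine line $\bP^1_{k^s} \setminus \{1\}$. Since $E$ is trivial at $0$, the Raghunathan--Ramanathan theorem shows that it is trivial over $\bP^1_k \setminus \{1\}$. A section gives a path $\widetilde\varphi$ in $\Gamma$ that lifts $\varphi$, and $\widetilde\varphi(0)^{-1}\widetilde\varphi(\infty) \in R\Gamma(k)$ maps to $N(\rho(\gamma))$.
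\end{proof}

Applied at the generic point, the norm principle gives a substitute for the norm maps of \cite{CM98}.

\begin{prop}\label{prop:descent}
If $\Gamma$ is a rational variety and $h \in H(k)$ lies in $RH(k')$, then $h^n \in RH(k)$.
\end{prop}

\begin{proof}
Let $F$ be the function field of $\Gamma' := \Res_{k'/k}(\Gamma_{k'})$. By \S\ref{pp:paths}~\ref{path-b}, the generic point of $\Gamma'$ lies in $R\Gamma(F \otimes_k k')$. Proposition \ref{prop:norm} over $F$ therefore gives a rational map
\[
\nu \colon \Gamma' \dashrightarrow \Gamma \quad \text{with} \quad \rho(\nu(x)) = N(\rho(x)).
\]
Choose an $a \in \Gamma'(k)$ such that $\nu$ is defined at $a$ and at $ah$. After replacing $\nu(x)$ by $\nu(a)^{-1}\nu(ax)$, we may assume that $\nu$ is defined at $1$ and at $h$, and that $\nu(1) = 1$. Since $N$ is the $n$-th power on $T$, we get two rational maps
\[
\Res_{k'/k}(H_{k'}) \dashrightarrow H, \ \ x \mapsto \nu(x), \qquad \text{and} \qquad \Gamma \dashrightarrow H, \ \ x \mapsto \nu(x)x^{-n}.
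\]
Both are defined at $1$ and at $h$, both send $1$ to $1$, and the source of each contains a path from $1$ to $h$. By \S\ref{pp:paths}~\ref{path-a}, the elements $\nu(h)$ and $\nu(h)h^{-n}$ lie in $RH(k)$, and hence so does $h^n$.
\end{proof}

For spin groups, the rational $\Gamma$ comes from the Cayley transform. We write the latter in the manner of Wall \cite{Wal59}, so that it also works in characteristic $2$.

\begin{lemma}\label{lem:cayley}
For a quadratic pair $(\sigma, f)$ on a central simple $k$-algebra $A$ of even degree, the identity component $\mathrm O^+(A, \sigma, f)$ of the orthogonal group is a rational variety.
\end{lemma}

\begin{proof}
Let $W \subset A$ be the affine subspace of those $w$ that satisfy $\Trd(ws) = f(s)$ for all $\sigma$-symmetric $s$. Over $k^s$, we have $A = \mathrm{End}(V)$ and $(\sigma, f)$ comes from a quadratic form $q$ on $V$ with a nondegenerate polar form $b$. The symmetric elements are spanned by the $s_v \colon x \mapsto b(v, x)v$, and $f(s_v) = q(v)$, see \cite[Proposition 5.11]{KMRT98}. Thus, $W$ is cut out by the conditions $b(v, wv) = q(v)$ for $v \in V$.

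Suppose that $1 - g \in \mathrm{End}(V)$ is invertible, and set $w := (1 - g)^{-1}$. For $x = wv$ we have $gx = x - v$, so
\[
q(gx) - q(x) = q(v) - b(v, wv).
\]
Consequently, the $k$-morphism $g \mapsto (1 - g)^{-1}$ identifies the open of $\mathrm O(A, \sigma, f)$ on which $1 - g$ is invertible with an open of $W$. This open meets $\mathrm O^+(A, \sigma, f)$ because a maximal torus has no zero weight on $V$.
\end{proof}

\begin{cor}\label{cor:odd}
For $H := \Spin(A, \sigma, f)$ and a separable extension $k'/k$ of odd degree $n$, the map $H(k)/R \to H(k')/R$ is injective.
\end{cor}

\begin{proof}
Let $\mu_2$ be the kernel of $H \to \mathrm O^+(A, \sigma, f)$ and set $\Gamma := (H \times \Gm)/\mu_2$. This is a $\Gm$-torsor over $\mathrm O^+(A, \sigma, f)$, so it is rational by Lemma \ref{lem:cayley}. The character $\rho \colon [y, a] \mapsto a^2$ of $\Gamma$ has kernel $H$. By Proposition \ref{prop:descent}, every $h \in H(k) \cap RH(k')$ satisfies $h^n \in RH(k)$. On the other hand, the morphism $\Gamma \to H$ given by $x \mapsto x^2 \cdot [1, \rho(x)^{-1}]$ sends a path from $1$ to $h$ to a path from $1$ to $h^2$. Thus, $h^2 \in RH(k)$, and so $h \in RH(k)$.
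\end{proof}

\section{Induction on the dimension when the Galois group is pro-$2$}\label{sec:induction}

Over the fields to which Corollary \ref{cor:odd} lets us pass, we show in Theorem \ref{thm:special} that $R$-equivalence is trivial on every simply connected, simply laced group.

\begin{pp}[The standing assumptions]\label{pp:standing}
Throughout \S\ref{sec:induction}, we assume that
\begin{enumerate}[label=(\roman*)]
\item\label{st-i} $\Gal(k^s/k)$ is a pro-$2$ group;
\item\label{st-ii} for every finite separable $F/k$, the reduced norm of every central simple $F$-algebra of $2$-power degree is surjective.
\end{enumerate}
Both conditions pass to separable algebraic extensions. By a theorem of Suslin and Gille \cite[th\'eor\`eme 7]{Gil00}, \ref{st-ii} is equivalent to $\sd_2(k) \le 2$. We use it only through the following consequence:
\begin{equation}\label{eq:norms}
\text{for $\beta \in \Br(F)[2]$, norms from finite separable splitting fields of $\beta$ generate $F^\times$.}
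\end{equation}
To see this, note that, by Zariski density, every unit of the division algebra of $\beta$ is a product of two units $x$ whose reduced characteristic polynomials are separable. For such an $x$, the field $F(x)$ is a separable splitting field and $\Nrd(x) = N_{F(x)/F}(x)$.
\end{pp}

\begin{pp}[Subgroups of maximal rank]\label{pp:sub}
Let $T$ be a maximal $k$-torus of a simply laced, semisimple $k$-group $G$ and let $\Phi$ be its root system over $k^s$. By a \emph{subsystem} we mean a closed, symmetric, Galois stable subset $\Psi \subset \Phi$. The torus and the root groups of the elements of $\Psi$ generate a reductive subgroup of $G_{k^s}$ with root system $\Psi$, which descends to a $k$-subgroup $T \subset G_\Psi \subset G$.

If $\Psi \neq \emptyset$, then, by \S\ref{pp:standing}~\ref{st-i}, the Galois group fixes a nonzero element of $\Hom(\bZ\Psi, \bZ/2\bZ)$. We call such an element $\epsilon$ a \emph{parity} on $\Psi$. The even roots form a subsystem
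\[
\Psi_\epsilon := \Psi \cap \mathrm{Ker}(\epsilon) \subsetneq \Psi.
\]
\end{pp}

The following is the case of order $2$ of the theory of Borel and de Siebenthal \cite{BdS49}.

\begin{lemma}\label{lem:roots}
If $G$ is simply connected, absolutely simple, and simply laced, and $\epsilon$ is a parity on $\Phi$, then $\pi_1(G_{\Phi_\epsilon})$ is isomorphic to $\bZ$ or to $\bZ/2\bZ$.
\end{lemma}

\begin{proof}
We scale the inner product so that $(\alpha, \alpha) = 2$ for all roots $\alpha$ and identify roots with coroots. The group in question is then $\bZ\Phi/\bZ\Phi_\epsilon$. Let $\lambda$ be a shortest weight with $\epsilon = (\lambda, -) \bmod 2$. The inequality $|\lambda - 2\alpha| \ge |\lambda|$ gives $(\lambda, \alpha) \le 2$ for every root $\alpha$. Choose simple roots $\alpha_i$ for which $\lambda$ is dominant, with fundamental weights $\omega_i$ and highest root $\sum n_i\alpha_i$. Since $\epsilon \neq 0$, pairing $\lambda$ with the highest root leaves three possibilities:
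\[
\lambda = \omega_i \text{ with } n_i = 1, \qquad \lambda = \omega_i \text{ with } n_i = 2, \qquad \lambda = \omega_i + \omega_j \text{ with } i \neq j \text{ and } n_i = n_j = 1.
\]
The lattice $\bZ\Phi_\epsilon$ is spanned by the simple roots orthogonal to $\lambda$, together with $2\alpha_i$ in the second case and $\alpha_i + \alpha_j$ in the third. The respective quotients are $\bZ$, $\bZ/2\bZ$, and $\bZ$.
\end{proof}

The dimension hypothesis enters through the next proposition, which is a variant of Gille's \cite[th\'eor\`eme 6]{Gil01}. Under our standing assumptions it has a short proof.

\begin{prop}\label{prop:onto}
For an exact sequence $1 \to H \to \Gamma \xrightarrow{\rho} \Gm \to 1$ of reductive $k$-groups with $H$ simply connected and simply laced, we have $\rho(R\Gamma(k)) = k^\times$.
\end{prop}

\begin{proof}
Call a finite separable extension $F/k$ \emph{bad} if $\rho(R\Gamma(F)) \neq F^\times$. We will show that none is bad.

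Firstly, if $H_F$ is quasi-split, then $F$ is not bad. Indeed, for a maximal torus $T$ of a Borel subgroup of $\Gamma_F$, the kernel of the surjection $\rho_* \colon X_*(T_{k^s}) \to \bZ$ has the simple coroots as a Galois stable basis. The $H^1$ of this kernel therefore vanishes, so $\rho$ has a section $\Gm \to \Gamma_F$.

Secondly, let $F$ be bad and let $\mu$ be a finite $F$-group of multiplicative type killed by $2$. We claim that every $\beta \in H^2(F, \mu)$ dies over some bad extension of $F$. If $\mu = \mu_2$, then $\beta \in \Br(F)[2]$ and the claim follows from \eqref{eq:norms} and Proposition \ref{prop:norm}. For any $\mu \neq 1$, the pro-$2$ Galois group fixes a nontrivial character, so there is an exact sequence $1 \to \mu' \to \mu \to \mu_2 \to 1$. Over some bad extension, the image of $\beta$ in $H^2(-, \mu_2)$ dies, so $\beta$ comes from $H^2(-, \mu')$. The claim follows by induction on the order of $\mu$.

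Now suppose that bad fields exist, and choose a bad $F$ for which the $F$-rank of $H_F$ is as large as possible. Let $S \subset H_F$ be a maximal split torus and let $H'$ be the derived group of its centralizer. Since $H_F$ is not quasi-split, $H' \neq 1$. Let $\Psi$ be a minimal nonempty subsystem for some maximal $F$-torus of $H'$. For a parity $\epsilon$ on $\Psi$, minimality gives $\Psi_\epsilon = \emptyset$. Thus, no two roots of $\Psi$ add up to a root, and $\Psi$ is of type $A_1 \times \dotsb \times A_1$. The simply connected cover of $(H'_\Psi)^\der$ is then $\Res_{E/F}(\SL_1(Q))$ for a quaternion algebra $Q$ over a nonzero \'etale $F$-algebra $E$. By the claim, the class
\[
[Q] \in H^2(E, \mu_2) \cong H^2(F, \Res_{E/F}(\mu_2))
\]
dies over a bad extension $F'/F$. Then $H'_{F'}$ is isotropic. Since $H'$ centralizes $S$ and $H' \cap S$ is finite, the $F'$-rank of $H_{F'}$ exceeds $\dim(S)$. This contradicts the choice of $F$.
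\end{proof}

\begin{cor}\label{cor:J}
Let $J$ be a simply laced reductive $k$-group with $\pi_1(J)$ isomorphic to $\bZ$ or to $\bZ/2\bZ$, and let $H$ be the simply connected cover of $J^\der$. If $H(k)/R = 1$, then $J(k)/R = 1$.
\end{cor}

\begin{proof}
If $\pi_1(J) \cong \bZ$, then $H = J^\der$ is the kernel of a surjection $\rho$ onto a torus $T$ of dimension $1$, and it suffices to show that $\rho(RJ(k)) = T(k)$. For split $T$, this is Proposition \ref{prop:onto}. Otherwise, $T$ is the norm one torus of a separable quadratic extension $K/k$, and Proposition \ref{prop:onto} gives $\rho(RJ(K)) = T(K)$. The norm $K^\times \cong T(K) \to T(k)$ is the map $x \mapsto x/\overline x$, which is onto by Hilbert's Theorem 90, so Proposition \ref{prop:norm} concludes.

If $\pi_1(J) \cong \bZ/2\bZ$, then $J \cong H/\mu_2$. The group $\Gamma := (H \times \Gm)/\mu_2$ is an extension of $\Gm$ by $H$, so $\Gamma(k)/R = 1$ by the first case. The map $\Gamma \to J$ has kernel $\Gm$, so it is onto on $k$-points, and $J(k)/R = 1$ follows.
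\end{proof}

\begin{thm}\label{thm:special}
For $k$ as in \textup{\S\ref{pp:standing}} and a simply connected, simply laced $k$-group $G$, we have $G(k)/R = 1$.
\end{thm}

\begin{proof}
We induct on $\dim(G)$, for all such $k$ at once. Since $G$ is a product of Weil restrictions of absolutely simple groups along finite separable extensions, we may assume that it is absolutely simple. By Zariski density, every element of $G(k)$ is a product of two regular semisimple ones, and each of these lies in a maximal $k$-torus. It therefore suffices to show that $T(k) \subset RG(k)$ for every maximal $k$-torus $T$.

Choose a parity $\epsilon$ on the root system $\Phi$ of $T$ and set $J := G_{\Phi_\epsilon}$, so that $T \subset J \subsetneq G$. The inductive hypothesis applies to the simply connected cover of $J^\der$. Lemma \ref{lem:roots} and Corollary \ref{cor:J} then give $T(k) \subset J(k) = RJ(k) \subset RG(k)$.
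\end{proof}

\section{The vanishing of $K_1^G(k)$}

We return to a general field $k$ and combine \S\ref{sec:descent} with \S\ref{sec:induction}. Let $k_2 \subset k^s$ be the fixed field of a Sylow pro-$2$ subgroup of $\Gal(k^s/k)$. It is a filtered union of separable extensions of $k$ of odd degree, and it satisfies the assumptions of \S\ref{pp:standing} whenever $\sd_2(k) \le 2$.

\begin{thm}\label{thm:spin}
If $\sd_2(k) \le 2$, then every simply connected $k$-group $H$ of nontrialitarian type $D_n$ satisfies $H(k)/R = 1$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:special}, every $h \in H(k)$ lies in $RH(k_2)$, and so in $RH(k')$ for some separable $k'/k$ of odd degree. By Corollary \ref{cor:odd}, it lies in $RH(k)$.
\end{proof}

\begin{thm}\label{thm:final}
Let $G \cong \prod \Res_{k'/k}(G')$ be a simply connected group over a field $k$, where the $k'/k$ are finite separable and the $G'$ are absolutely simple and isotropic. Suppose that $\sd_p(k) \le 2$ for every prime $p$ for which some $G'$ satisfies one of the following:
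\begin{enumerate}[label=\textup{(\roman*)}]
\item $G'$ is of type $A_n$ and $p^2 \mid \ind(D)$;
\item $p = 2$ and $G'$ is of nontrialitarian type $D_n$ with $\ind(A) \ge 8$;
\item $p = 2$ and $G'$ has Tits index ${}^2E_{6,1}^{35}$, $E_{7,1}^{48}$, $E_{7,1}^{66}$, $E_{8,1}^{91}$, or $E_{8,1}^{133}$.
\end{enumerate}
Then $K_1^G(k) = 1$ and $G(k)/R = 1$.
\end{thm}

\begin{proof}
Both groups commute with products and Weil restrictions, and the hypotheses pass to the fields $k'$. We may therefore assume that $G$ is absolutely simple, and then the two groups agree by \eqref{eq:WR}. Proposition \ref{prop:known} and Theorem \ref{thm:spin} leave the case in which $\sd_2(k) \le 2$ and $G$ has one of the four Tits indices in the table below.

Each of these indices has a single circled node $\alpha_i$, in the numbering of \cite{Bou68}. Let $L$ be a Levi subgroup of a minimal parabolic $k$-subgroup of $G$. Since $G$ is simply connected, so is $H := L^\der$, and the fundamental weight $\omega_i$ gives an exact sequence
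\[
1 \to H \to L \xrightarrow{\ \rho\ } \Gm \to 1.
\]
By \cite[planches V--VII]{Bou68}, the fundamental coweight $\omega_i^\vee$ lies in the coroot lattice in all four cases. It is thus a cocharacter of the split central torus of $L$, and it pairs with $\rho$ as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
\text{Tits index} & {}^2E_{6,1}^{35} & E_{7,1}^{48} & E_{7,1}^{66} & E_{8,1}^{91} \\ \hline
\text{circled node} & \alpha_2 & \alpha_6 & \alpha_1 & \alpha_1 \\
\text{type of } H & A_5 & A_1 \times D_5 & D_6 & D_7 \\
\langle \omega_i, \omega_i^\vee \rangle & 2 & 4 & 2 & 4
\end{array}
\]
By the last row, $\rho(RL(k))$ contains $k^{\times 4}$. By Proposition \ref{prop:onto} over $k_2$, every $a \in k^\times$ lies in $\rho(RL(F))$ for some separable $F/k$ of odd degree. Proposition \ref{prop:norm} then puts $a^{[F : k]}$ in $\rho(RL(k))$. It follows that $\rho(RL(k)) = k^\times$, and so that $L(k) = RL(k) \cdot H(k)$.

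We have $H(k)/R = 1$: Theorem \ref{thm:spin} applies to the factors of type $D_n$, and Proposition \ref{prop:known}~\ref{kn-a} applies to those of type $A_1$ or $A_5$ because $2$ and $6$ are squarefree. Hence $L(k) = RL(k)$. Finally, $G(k) = G(k)^+ \cdot L(k)$ by \cite[expos\'e XXVI, corollaire 5.2]{SGA3}, so $G(k) = RG(k)$.
\end{proof}

\end{document}
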